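\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\title[A Short Proof of Global MT for Bounded Complexity Weights]{A Short Proof of Global Mizohata-Takeuchi for Planar Sets of Bounded Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mi}{2\pi\mathrm{i}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Hao, Wang and Zhang proved the Mizohata-Takeuchi inequality, with no logarithmic loss, for indicator functions of planar semialgebraic sets of bounded complexity and uniformly convex $C^2$ curves. We give a short elementary proof. It consists of a change of variables to the short chords of a convex curve, the orthogonality of caps on each chord, and an energy estimate. The constant we obtain is cubic in the complexity. The same proof gives the inequality, with an absolute constant, for the region between any two convex graphs.
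\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Main result}
Let $\gamma\in C^2([-1,1])$. The Fourier extension operator of the graph of $\gamma$ is
\begin{equation}\label{defE}
Ef(x,t):=\int e^{\mi(x\xi+t\gamma(\xi))}f(\xi)\,d\xi,\qquad (x,t)\in\R^2 .
\end{equation}
The global \emph{Mizohata-Takeuchi conjecture} predicted that, for every weight $w\geq0$,
\begin{equation}\label{MT}
\int_{\R^2}|Ef|^2w\leq C_\gamma\Big(\sup_{\ell\ \mathrm{line}}\int_\ell w\Big)\|f\|_2^2 .
\end{equation}
This is false in general \cite{Cairo}. Hao, Wang and Zhang \cite{HWZ} showed that it is true when $w$ is the indicator function of a semialgebraic set $U$, with a constant that depends on the complexity of $U$. For such a weight the supremum in \eqref{MT} is
\[
L_U:=\sup_{\ell\ \mathrm{line}}|\ell\cap U| .
\]
The purpose of this paper is to give a simpler proof of their theorem. Throughout, the constants hidden in $\lesssim$ and $O(\cdot)$ are absolute.

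\begin{theorem}[Main Theorem]\label{mainthm}
Suppose that $\gamma\in C^2([-1,1])$ and $1\leq\gamma''\leq2$. If $U\subset\R^2$ is open and semialgebraic of complexity at most $k$, where $k\geq 1$, then
\[
\int_U|Ef|^2\lesssim k^3L_U\|f\|_2^2\qquad\text{for all }f\in L^2([-1,1]).
\]
\end{theorem}

This is \cite[Theorem 1.2]{HWZ}, where the dependence on $k$ is not specified. We deduce it from a statement with no algebraic hypothesis. A \emph{band} is a set
\begin{equation}\label{defband}
B=\{(x,t):t\in J,\ Y(t)<x<Z(t)\},
\end{equation}
where $J$ is an open interval, possibly unbounded, and $Y<Z$ are real functions on $J$, each of which is convex or concave. The \emph{height} of a line segment is the length of its projection to the $t$-axis.

\begin{theorem}\label{bandthm}
Suppose that $\gamma\in C^2(\R)$ and $1\leq\gamma''\leq2$. Let $B$ be a band in which every line segment has height less than $L$. Then, for all compactly supported $f\in L^2(\R)$,
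\[
\int_B|Ef|^2\lesssim L\|f\|_2^2 .
\]
\end{theorem}

\subsection{Related historical background}
For the circle, the Mizohata-Takeuchi inequality holds when the weight is radial \cite{BRV,CSV}, and measures carried by a circle are treated in \cite{BCSV}. Carbery-Iliopoulou-Wang \cite{CIW} proved \eqref{MT} for all weights supported in a ball of radius $R$, with a loss of $R^{1/3+\varepsilon}$. Cairo \cite{Cairo} showed that a logarithmic loss is unavoidable. Examples with a power loss followed in \cite{CZ,CFKOZZ}.

To our knowledge, the proof in \cite{HWZ} is the only earlier proof of Theorem \ref{mainthm}. It studies the kernel of $E^*1_UE$, for which the stationary set method \cite{BGZZ} gives the result up to a logarithm. To remove the logarithm, the authors prove the inequality $\mathrm{Area}(U)\leq C_kL_U^2$ and reduce to oscillatory singular integrals with semialgebraic phases. They bound these uniformly by the method of Ricci-Stein \cite{RS}, a Whitney decomposition, and derivative bounds for algebraic functions obtained from Bloch's theorem. None of these steps is needed below, and no singular integral appears.

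\subsection{Proof outline}
We exploit the positivity of $|Ef|^2$, which allows us to replace $1_U$ by a larger and more convenient weight.

The set $U$ splits into $O(k^3)$ bands. Apart from two horizontal strips, a band without tall segments is covered by short chords of one of its two sides. So it is enough to consider a \emph{collar}, the region filled by the midpoints of the short chords of a convex curve. After a parabolic rescaling these chords have height at most $1$.

A change of variables bounds the integral over a collar by an integral over chords, in which the slope $m$ of the chord is distributed according to Lebesgue measure. Cut $f$ into pieces supported on unit intervals, which we call \emph{caps}. On each chord the extensions of these pieces are almost orthogonal, with an error that is integrable in $m$. Hence we may assume that $f$ lives on one cap.

For one cap, $Ef$ travels in essentially one direction. The part of the collar that is nearly parallel to this direction has area $O(1)$, and there we use $|Ef|\leq\|f\|_2$. The rest lies along two curves transversal to the motion, and conservation of the $L^2$ norm controls $Ef$ on such curves.

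\begin{remark}
We share with \cite{HWZ} the decomposition of $U$ into regions between graphs, the use of the divided difference of $\gamma$, and the observation that a region without long segments is thin unless its boundary bends. Orthogonality of caps is a standard tool going back to Fefferman \cite{Fef}. Its use on transversal slabs, flat or curved, in \cite{CIW} is the closest precedent we know for Lemmas \ref{orth} and \ref{energy}. The proof of Lemma \ref{energy} is the classical energy method, in the spirit of Kato's local smoothing argument \cite{Kato}. Lemma \ref{chords} is a change of variables of a kind familiar in integral geometry \cite{San}. All of these statements are proved here in full.
\end{remark}

\subsection{Organization of the paper}
Section \ref{background} cuts $U$ into bands and deduces Theorem \ref{mainthm} from Theorem \ref{bandthm}. Section \ref{examples} defines collars and gives examples. Section \ref{reduction} reduces Theorem \ref{bandthm} to an estimate for collars, Theorem \ref{collarthm}. Section \ref{chordsec} reduces that estimate to the case of one cap, Proposition \ref{onecap}, which is proved in Section \ref{capsec}.

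\bigskip
\section{Background in semialgebraic geometry}\label{background}

We use the same notion of complexity as \cite{HWZ}.

\begin{definition}
A subset of $\R^2$ is \emph{semialgebraic of complexity at most $k$} if it is a finite union of sets, each given by polynomial equations and strict polynomial inequalities, using in total at most $s$ polynomials of degree at most $D$, with $sD\leq k$.
\end{definition}

The next lemma is the usual cylindrical decomposition \cite[Chapter 5]{BPR}, with extra cuts at the inflection points. We include the proof in order to count the pieces. It uses B\'ezout's theorem: two coprime polynomials on $\R^2$ of degrees $d_1,d_2$ have at most $d_1d_2$ common zeros.

\begin{lemma}\label{cells}
Let $U$ be semialgebraic of complexity at most $k$, with $L_U<\infty$. Then there are $O(k^3)$ bands contained in $U$ that cover $U$ up to a null set.
\end{lemma}

\begin{proof}
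Let $P(x,t)$ be the product of the distinct irreducible factors of the nonconstant polynomials defining $U$. Then $\deg P\leq k$. A connected set on which $P\neq0$ is either contained in $U$ or disjoint from $U$. Since $L_U<\infty$, it is disjoint from $U$ if it contains a half-line. In particular, $U$ is null if $P$ does not depend on $x$.

Otherwise, regard $P$ as a polynomial in $x$. As $P$ is squarefree, its leading coefficient and $\operatorname{Res}_x(P,P_x)$ are nonzero polynomials in $t$ of degree $O(k^2)$. Cut the $t$-axis at their zeros. Over each remaining interval the real roots of $P(\cdot,t)$ are simple and are given by smooth functions $Y_1<\dots<Y_l$, with $l\leq k$. On the graph $x=Y_i(t)$ we have
\[
Y_i''=-H/P_x^3,\qquad H:=P_{tt}P_x^2-2P_{xt}P_xP_t+P_{xx}P_t^2 .
\]
Two factors of $P$ cannot vanish together where $P_x\neq0$, so each graph lies in the zero set of one irreducible factor. If that factor divides $H$, then $Y_i$ is affine. By B\'ezout's theorem, the other factors have $O(k^2)$ common zeros with $H$ in total. Cut also at the $t$-coordinates of these zeros.

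We now have $O(k^2)$ intervals $J$, and on each of them every $Y_i$ is convex or concave. The graphs divide $\R\times J$ into at most $k$ bands and at most two regions containing half-lines. Keep those bands that are contained in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, assuming Theorem \ref{bandthm}]
We may assume $0<L_U<\infty$. Extend $f$ by zero, and extend $\gamma$ to $\R$ by its second order Taylor polynomials at $\pm1$. A segment in $U$ has height at most $L_U$. Apply Theorem \ref{bandthm} with $L=2L_U$ to each band from Lemma \ref{cells}, and add the results.
\end{proof}

From now on $\gamma$ and $f$ are as in Theorem \ref{bandthm}. By Plancherel's theorem,
\begin{equation}\label{mass}
\int_\R|Ef(x,t)|^2\,dx=\|f\|_2^2\qquad\text{for every }t .
\end{equation}
For a convex function $Y$, we write $Y'$ for the right derivative.

\bigskip
\section{Collars: examples and a caution}\label{examples}

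\begin{definition}
Let $Y$ be convex on an open interval $J$, and let $L>0$. The \emph{collar} of $Y$ at scale $L$ is
\[
\C_L(Y):=\Big\{(x,t):[t-L,t+L]\subset J,\ \ Y(t)<x\leq\frac{Y(t-L)+Y(t+L)}2\Big\}.
\]
\end{definition}

The rest of this section is motivation and is not used in the proof.

\subsection{Corner and parabola}
Let $v>0$. For $Y(t)=v|t|$, the collar $\C_1(Y)$ is the triangle $\{v|t|<x\leq v\}$. For $Y(t)=vt^2$, it is the curved strip $\{vt^2<x\leq vt^2+v\}$. These correspond to the square and the annulus, the two model cases of \cite{HWZ}. Our argument does not distinguish between them.

\subsection{Chords cannot be replaced by tangents}
One might try to cover a band by short tangent segments of a side instead. The region they sweep can be too large. For $Y(t)=e^t$, the tangent line at time $t+s$ passes through $(e^{t+s}(1-s),t)$. So the tangent segments of height $2$ cover the set $\{|x|\leq e^t\}$. If $f\in C_c^1$ is nonzero, then $\|xEf(x,t)\|_{L^2_x}$ grows at most linearly in $t$, and by \eqref{mass} the integral of $|Ef|^2$ over this set is infinite.

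\bigskip
\section{Reduction to collars}\label{reduction}

In the remaining sections we prove the following estimate.

\begin{theorem}\label{collarthm}
For every convex function $Y$ on an open interval and every $L>0$,
\[
\int_{\C_L(Y)}|Ef|^2\lesssim L\|f\|_2^2 .
\]
\end{theorem}

\subsection{Covering a band}

\begin{lemma}\label{cover}
Let $B$ be a band \eqref{defband} in which every segment has height less than $L$. Suppose that
\[
B_0:=\{(x,t)\in B:[t-L,t+L]\subset J\}
\]
is nonempty. Then, after reflecting $B$ by $x\mapsto-x$ if necessary, $Y$ is convex and $B_0\subset\C_L(Y)$.
\end{lemma}

\begin{proof}
If $Y$ were convex and $Z$ concave, then $B$ would be a convex set. This would force $|J|\leq L$ and $B_0=\emptyset$. Hence $Z$ is convex or $Y$ is concave. The reflection replaces $(Y,Z)$ by $(-Z,-Y)$, so we may assume that $Z$ is convex.

Let $(x,t)\in B_0$ and set $\ell(s):=x+Z'(t)(s-t)$. By convexity, $\ell<Z$ on $J$. The graph of $\ell$ over $[t-L,t]$ is not contained in $B$, and neither is its graph over $[t,t+L]$. So $Y-\ell$ is nonnegative somewhere in each of these two intervals, while it is negative at $t$. Therefore $Y$ is not concave. It is thus convex, and $Y-\ell$ must be nonnegative at $t-L$ and at $t+L$. This gives
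\[
x=\frac{\ell(t-L)+\ell(t+L)}2\leq\frac{Y(t-L)+Y(t+L)}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bandthm}, assuming Theorem \ref{collarthm}]
The projection of $B\setminus B_0$ to the $t$-axis has measure at most $2L$. By \eqref{mass}, this part contributes at most $2L\|f\|_2^2$. For $B_0$, use Lemma \ref{cover} and Theorem \ref{collarthm}. The reflection is harmless, since it replaces $f(\xi)$ and $\gamma(\xi)$ by $f(-\xi)$ and $\gamma(-\xi)$.
\end{proof}

\subsection{Normalization}
It suffices to prove Theorem \ref{collarthm} when
\begin{equation}\label{normal}
L=\tfrac13,\qquad J=\R,\qquad Y(t)/|t|\to\infty\ \text{ as }|t|\to\infty .
\end{equation}

For the first condition, let $\rho=\sqrt{3L}$. Replace $\gamma(\xi)$ by $\rho^2\gamma(\xi/\rho)$ and $f(\xi)$ by $\rho^{-1/2}f(\xi/\rho)$. This preserves $\|f\|_2$ and the bounds on $\gamma''$, and it turns $Ef(x,t)$ into $\rho^{1/2}Ef(\rho x,\rho^2t)$. With $Y_\rho(t):=\rho^{-1}Y(\rho^2t)$ we have
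\[
\int_{\C_L(Y)}|Ef|^2=3L\int_{\C_{1/3}(Y_\rho)}\big|\rho^{1/2}Ef(\rho x,\rho^2t)\big|^2\,dx\,dt .
\]

For the other two conditions, by monotone convergence we may restrict to the part of the collar where $[t-L,t+L]$ lies in a fixed compact subinterval of $J$. Beyond each endpoint $c$ of that subinterval, redefine $Y(t)$ as $Y(c)+Y'(c)(t-c)+(t-c)^2$. The new function is convex on $\R$, and its collar contains the part in question.

We assume \eqref{normal} from now on, and write $\C_r$ for $\C_r(Y)$.

\bigskip
\section{Estimates along chords}\label{chordsec}

\subsection{Integrating over chords}
If $\sigma$ is the segment from a point $p$ to $p+r(m,1)$, with $r>0$, we call $m$ its \emph{slope}. For continuous functions $v,w$ on $\R^2$, set
\[
\langle v,w\rangle_\sigma:=\int_0^1(v\overline w)\big(p+\theta r(m,1)\big)\,\theta(1-\theta)\,d\theta,
\qquad\|v\|_\sigma^2:=\langle v,v\rangle_\sigma .
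\]
For $a\in\R$ and $0<r<1$, let $\sigma(a,r)$ be the chord from $(Y(a),a)$ to $(Y(a+r),a+r)$. It has height $r$ and slope
\[
m(a,r)=\frac{Y(a+r)-Y(a)}r ,
\]
which is nondecreasing and locally Lipschitz in $a$. We give these chords the positive measure
\begin{equation}\label{defmu}
d\mu:=\big(Y'(a+r)-Y'(a)\big)\,da\,dr=r\,\partial_am(a,r)\,da\,dr .
\end{equation}

\begin{lemma}\label{chords}
For every continuous function $v$ on $\R^2$,
\[
\frac13\int_{\C_{1/3}}|v|^2\leq\int\|v\|_{\sigma(a,r)}^2\,d\mu\leq\int_{\C_1}|v|^2 .
\]
\end{lemma}

\begin{proof}
For fixed $\theta$ and $r$, substitute $a=t-\theta r$. The point of $\sigma(a,r)$ with parameter $\theta$ is then $(g_{\theta,t}(r),t)$, where
\[
g_{\theta,t}(r):=(1-\theta)Y(t-\theta r)+\theta Y(t+(1-\theta)r).
\]
This function is Lipschitz on $[0,1]$. It satisfies $g_{\theta,t}(0)=Y(t)$ and, for almost every $r$,
\[
g_{\theta,t}'(r)=\theta(1-\theta)\big(Y'(a+r)-Y'(a)\big)\geq0 .
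\]
So Tonelli's theorem and the substitution $x=g_{\theta,t}(r)$ give
\[
\int\|v\|_{\sigma(a,r)}^2\,d\mu=\int_0^1\int_\R\int_{Y(t)}^{g_{\theta,t}(1)}|v(x,t)|^2\,dx\,dt\,d\theta .
\]
Here $g_{\theta,t}(1)$ is the value at $t$ of the chord of $Y$ over $[t-\theta,t+1-\theta]$. By convexity, the value of a chord at $t$ does not decrease when its interval is enlarged. Our interval is always contained in $[t-1,t+1]$, which gives the upper bound. It contains $[t-\frac13,t+\frac13]$ when $\frac13\leq\theta\leq\frac23$, which gives the lower bound.
\end{proof}

\subsection{Orthogonality on a segment}
Write $f=\sum_{n\in\mathbb Z}f_n$, where $f_n:=f1_{[n,n+1)}$. The sum is finite. Define
\[
\varphi(\xi,\eta):=\frac{\gamma(\xi)-\gamma(\eta)}{\xi-\eta},\qquad
\omega(s):=|s|^{-3/2}1_{\{|s|\geq1\}},
\]
and note that $\omega\in L^1(\R)$.

\begin{lemma}\label{orth}
For every segment $\sigma$ of height $r>0$ and slope $m$,
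\[
\|Ef\|_\sigma^2\lesssim\sum_n\|Ef_n\|_\sigma^2
+r^{-3/2}\iint|f(\xi)f(\eta)|\,\omega(\xi-\eta)\,\omega\big(m+\varphi(\xi,\eta)\big)\,d\xi\,d\eta .
\]
\end{lemma}

\begin{proof}
Let $N_\pm$ be the set of $n$ such that $\pm(m+\gamma')\geq1$ on $[n,n+1)$. For any other $n$, the interval $[n,n+1)$ meets $\{|m+\gamma'|<1\}$. Since $\gamma''\geq1$, the latter set is an interval of length at most $2$. So at most three indices lie outside $N_+\cup N_-$, and by the triangle inequality it suffices to bound
\[
\Big\|\sum_{n\in N}Ef_n\Big\|_\sigma^2=\sum_{n,n'\in N}\langle Ef_n,Ef_{n'}\rangle_\sigma
\]
for $N=N_+$ and for $N=N_-$.

By Cauchy-Schwarz, the terms with $|n-n'|\leq1$ contribute at most $3\sum_n\|Ef_n\|_\sigma^2$. For the other terms, two integrations by parts show that
\[
\Big|\int_0^1e^{\mi\lambda\theta}\,\theta(1-\theta)\,d\theta\Big|\leq\min(1,\lambda^{-2})\leq|\lambda|^{-3/2}.
\]
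Inserting \eqref{defE} and taking $\lambda=r(\xi-\eta)(m+\varphi(\xi,\eta))$, we get
\[
|\langle Ef_n,Ef_{n'}\rangle_\sigma|\leq
r^{-3/2}\iint\frac{|f_n(\xi)f_{n'}(\eta)|}{|\xi-\eta|^{3/2}\,|m+\varphi(\xi,\eta)|^{3/2}}\,d\xi\,d\eta .
\]
In this integral $|\xi-\eta|\geq1$, because $|n-n'|\geq2$. Also $|m+\varphi(\xi,\eta)|\geq1$, because $n,n'\in N$ and $\varphi(\xi,\eta)$ lies between $\gamma'(\xi)$ and $\gamma'(\eta)$. Summing over $n$ and $n'$ finishes the proof.
\end{proof}

\subsection{Reduction to one cap}
The last ingredient is the following special case.

\begin{proposition}\label{onecap}
If $f$ is supported in an interval $[n,n+1]$, then
\[
\int_{\C_1}|Ef|^2\lesssim\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{collarthm}, assuming Proposition \ref{onecap}]
By \eqref{defmu}, for every $c\in\R$,
\[
\int r^{-3/2}\omega\big(m(a,r)+c\big)\,d\mu\leq\int_0^1r^{-1/2}\,dr\int_\R\omega(m)\,dm\lesssim1 .
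\]
Apply Lemma \ref{orth} to $\sigma(a,r)$, integrate against $\mu$, and use Lemma \ref{chords} on both sides. We obtain
\[
\int_{\C_{1/3}}|Ef|^2\lesssim\sum_n\int_{\C_1}|Ef_n|^2+\iint|f(\xi)f(\eta)|\,\omega(\xi-\eta)\,d\xi\,d\eta .
\]
By Proposition \ref{onecap}, the sum is $\lesssim\sum_n\|f_n\|_2^2=\|f\|_2^2$. By Cauchy-Schwarz, the double integral is at most $\|\omega\|_1\|f\|_2^2$.
\end{proof}

\bigskip
\section{An estimate for one cap}\label{capsec}

It remains to prove Proposition \ref{onecap}. Replace $f(\xi)$ by $f(n+\xi)$, and $\gamma(\xi)$ by $\gamma(n+\xi)-\gamma(n)-\gamma'(n)\xi$. This transforms $|Ef|$ by the shear $(x,t)\mapsto(x+\gamma'(n)t,t)$. The shear preserves area and maps $\C_1(Y)$ to the collar of $Y(t)+\gamma'(n)t$, which still satisfies \eqref{normal}. So we may assume
\begin{equation}\label{capnormal}
\operatorname{supp}f\subset[0,1],\qquad\gamma(0)=\gamma'(0)=0 .
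\end{equation}
In this section we write $u:=Ef$.

\subsection{Energy on a transversal curve}

\begin{lemma}\label{energy}
There is an absolute constant $A>0$ with the following property. If \eqref{capnormal} holds and $\tau:\R\to\R$ is $A^{-1}$-Lipschitz, then
\[
\int_\R|u(x,\tau(x))|^2\,dx\leq2\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Fix a real function $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$, and let
\[
\kappa(z):=\int e^{\mi z\xi}\chi(\xi)\gamma(\xi)\,d\xi .
\]
By \eqref{capnormal} and $|\gamma''|\leq2$, we have $\|\chi\gamma\|_{C^2}\lesssim1$. Plancherel's theorem gives $\|(1+z^2)\kappa\|_2\lesssim1$. By Cauchy-Schwarz, there is then an absolute constant $C_0$ with
\[
\int(1+|z|)|\kappa(z)|\,dz\leq C_0 .
\]
We take $A:=8\pi C_0$. Since $\partial_tu=\mi\,\kappa*u$, with convolution in $x$, we have
\[
\partial_t|u(x,t)|^2=\int j(x,y,t)\,dy,\qquad
j(x,y,t):=-4\pi\operatorname{Im}\big(\kappa(x-y)u(y,t)\overline{u(x,t)}\big).
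\]
As $\kappa(-z)=\overline{\kappa(z)}$, the function $j$ is antisymmetric in $x$ and $y$. Moreover,
\begin{equation}\label{jbound}
|j(x,y,t)|\leq2\pi|\kappa(x-y)|\big(|u(x,t)|^2+|u(y,t)|^2\big).
\end{equation}

By truncating $\tau$ and using Fatou's lemma, we may assume that $\tau$ is bounded. Define
\[
I(s):=\int|u(x,s+\tau(x))|^2\,dx,\qquad M:=\sup_{s\in\R}I(s).
\]
By \eqref{mass} and the fundamental theorem of calculus,
\[
I(s)-\|f\|_2^2=\iint\int_s^{s+\tau(x)}j(x,y,t)\,dt\,dx\,dy .
\]
By \eqref{jbound} and \eqref{mass}, this integral converges absolutely and is at most $8\pi C_0\|\tau\|_\infty\|f\|_2^2$. In particular $M<\infty$. Now exchange $x$ and $y$, and average the two expressions. By antisymmetry,
\[
I(s)-\|f\|_2^2=\frac12\iint\int_{s+\tau(y)}^{s+\tau(x)}j(x,y,t)\,dt\,dx\,dy .
\]
Apply \eqref{jbound}; its two terms contribute equally, by symmetry. In the inner integral $t=s+h+\tau(x)$ with $|h|\leq|x-y|/A$. Writing $z=x-y$, we find
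\[
I(s)-\|f\|_2^2\leq2\pi\int|\kappa(z)|\int_{|h|\leq|z|/A}I(s+h)\,dh\,dz\leq\frac{4\pi C_0}AM=\frac M2 .
\]
Taking the supremum over $s$ gives $M\leq2\|f\|_2^2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{onecap}]
By \eqref{normal} and convexity, there are $t_-\leq t_+$ such that
\[
Y'\leq-A\ \text{ on }(-\infty,t_-),\qquad|Y'|\leq A\ \text{ on }(t_-,t_+),\qquad Y'\geq A\ \text{ on }(t_+,\infty).
\]
We split $\C_1$ according to the value of $t$. By \eqref{mass}, the two strips $|t-t_\pm|\leq1$ contribute at most $4\|f\|_2^2$.

\emph{The parts $t>t_++1$ and $t<t_--1$.} Let $\tau$ be the inverse of $Y|_{[t_+,\infty)}$, extended to $\R$ by the constant $t_+$. It is $A^{-1}$-Lipschitz. If $(x,t)\in\C_1$ and $t>t_++1$, then $Y(t)<x\leq Y(t+1)$, and so $t<\tau(x)\leq t+1$. By Lemma \ref{energy}, this part contributes at most
\[
\int_0^1\int_\R|u(x,\tau(x)-s)|^2\,dx\,ds\leq2\|f\|_2^2 .
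\]
The part $t<t_--1$ is treated in the same way, using the inverse of $Y|_{(-\infty,t_-]}$.

\emph{The part $\alpha<t<\beta$, where $\alpha=t_-+1$ and $\beta=t_+-1$.} We may assume $\alpha<\beta$. Let $D(t):=Y(t+1)-Y(t)$, so that $|D|\leq A$ on $[\alpha-1,\beta]$. The area of this part of the collar is
\[
\frac12\int_\alpha^\beta\big(D(t)-D(t-1)\big)\,dt
=\frac12\int_{\beta-1}^\beta D(t)\,dt-\frac12\int_{\alpha-1}^\alpha D(t)\,dt\leq A .
\]
Since $|u|\leq\|f\|_1\leq\|f\|_2$, it contributes at most $A\|f\|_2^2$.

Altogether, $\int_{\C_1}|u|^2\leq(8+A)\|f\|_2^2$.
\end{proof}

This proves Theorem \ref{collarthm}, and with it Theorems \ref{bandthm} and \ref{mainthm}.

\begin{thebibliography}{BGZZ21}

\bibitem[BRV97]{BRV}
J. A. Barcel\'o, A. Ruiz and L. Vega,
\emph{Weighted estimates for the Helmholtz equation and some applications},
J. Funct. Anal. \textbf{150} (1997), 356--382.

\bibitem[BGZZ21]{BGZZ}
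S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich,
\emph{A stationary set method for estimating oscillatory integrals},
arXiv:2103.08844.

\bibitem[BPR06]{BPR}
S. Basu, R. Pollack and M.-F. Roy,
\emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem[BCSV06]{BCSV}
J. Bennett, A. Carbery, F. Soria and A. Vargas,
\emph{A Stein conjecture for the circle},
Math. Ann. \textbf{336} (2006), 671--695.

\bibitem[Cai25]{Cairo}
H. Cairo,
\emph{A counterexample to the Mizohata-Takeuchi conjecture},
arXiv:2502.06137.

\bibitem[Cai+26]{CFKOZZ}
H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang,
\emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces},
arXiv:2611.22465.

\bibitem[CZ25]{CZ}
H. Cairo and R. Zhang,
\emph{Power loss for the Mizohata--Takeuchi conjecture on $C^k$ convex hypersurfaces},
arXiv:2512.08064.

\bibitem[CIW24]{CIW}
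A. Carbery, M. Iliopoulou and H. Wang,
\emph{Some sharp inequalities of Mizohata--Takeuchi-type},
Rev. Mat. Iberoam. \textbf{40} (2024), 1387--1418.

\bibitem[CSV07]{CSV}
A. Carbery, F. Soria and A. Vargas,
\emph{Localisation and weighted inequalities for spherical Fourier means},
J. Anal. Math. \textbf{103} (2007), 133--156.

\bibitem[Fef73]{Fef}
C. Fefferman,
\emph{A note on spherical summation multipliers},
Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem[HWZ26]{HWZ}
J. Hao, R. Wang and R. Zhang,
\emph{Global Mizohata-Takeuchi for indicator weights of bounded complexity in $\mathbb R^2$},
arXiv:2610.27659.

\bibitem[Kat83]{Kato}
T. Kato,
\emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation},
Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem[RS87]{RS}
F. Ricci and E. M. Stein,
\emph{Harmonic analysis on nilpotent groups and singular integrals. I. Oscillatory integrals},
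J. Funct. Anal. \textbf{73} (1987), 179--194.

\bibitem[San76]{San}
L. A. Santal\'o,
\emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

\end{thebibliography}

\end{document}
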